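\documentclass{article}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\um}{u_{\max}}
\newcommand{\uB}{u^{\mathrm B}}
\newcommand{\UB}{U^{\mathrm B}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\title{Optimal Convergence Rates for Semiclassical Soliton Ensembles\\ of the Intermediate Long Wave Equation}
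\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N$-soliton ensembles of the intermediate long wave equation are known to converge in $L^2$ to the inviscid Burgers solution before the time $t_c$ of gradient catastrophe. We find the speed of this convergence for the same class of $C^1$ initial conditions. The optimal rate on the whole interval $0\le t<t_c$ is $(\log N/N)^{1/2}$. On compact subintervals of $(0,t_c)$ the optimal rate is $N^{-2/3+o(1)}$, and the convergence is also uniform in space. The primitives converge at exactly the rate $\log N/N$. For data with a nondegenerate maximum and exponential tails, the upper bound for the primitives persists at all times after the catastrophe.
\end{abstract}

\section{Introduction}

Long internal waves in a stratified fluid of finite depth are modeled \cite{Joseph,KKD} by the intermediate long wave (ILW) equation
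\begin{equation}\label{eq:ILW}
u_t+2uu_x+\epsilon\,\cT u_{xx}=0,\qquad
\widehat{\cT f}(\xi)=\ii\Big(\coth(\delta\epsilon\xi)-\frac1{\delta\epsilon\xi}\Big)\hat f(\xi).
\end{equation}
We fix the depth $\delta>0$ and let the dispersion parameter $\epsilon$ tend to zero. The formal limit is Burgers' equation $\uB_t+2\uB\uB_x=0$. Its solution with initial condition $u_0$ stays classical until the time $t_c=1/\sup(-2u_0')$. We assume throughout that $t_c>0$.

P.~D.~Lax and C.~D.~Levermore \cite{LL} studied the same limit for the Korteweg--de Vries (KdV) equation by replacing $u_0$ with an $N$-soliton built from WKB scattering data. M.~D.~Mitchell \cite{M} carried out this program for \eqref{eq:ILW}, starting from the formal scattering transform of Y.~Kodama, M.~J.~Ablowitz and J.~Satsuma \cite{KAS}. His main result \cite[Theorem 1.1]{M} is that these semiclassical soliton ensembles converge to $\uB$ in $L^2(\R)$, uniformly for $0\le t<t_c$. It provides neither a rate nor pointwise information. The purpose of this paper is to provide both.

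For other equations, error estimates in small-dispersion limits come from steepest descent analysis of a matrix Riemann--Hilbert problem, under analyticity assumptions. See \cite{DVZ,CG} for the KdV equation and \cite{KMM,Miller,BJM} for soliton ensembles of the focusing nonlinear Schr\"odinger equation. The spectral and direct scattering theory of the ILW equation has recently been developed in \cite{HKV,PW,KVW}. The Riemann--Hilbert problem derived by P.~Perry and Y.~Wu \cite{PW} is nonlocal, and we know of no steepest descent analysis of it. We work directly with the $N$-soliton formula.

\subsection{The Semiclassical Soliton Ensemble}

\begin{definition}[{\cite[Definition 1.1]{M}}]
A positive function $u_0\in C^1(\R)$ is admissible if it tends to zero at $\pm\infty$, has a single critical point $x_{\max}$, and satisfies $\int(1+x^2)u_0\,\dd x<\infty$.
\end{definition}

Put $\um=u_0(x_{\max})$, and for $0<a<\um$ let $x_-(a)<x_+(a)$ be the solutions of $u_0(x)=a$. The function
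\[
\mathsf E(\zeta)=-\zeta+\frac{1+\log(2\delta\zeta)}{2\delta}
\]
maps the upper half-plane $\C_+$ conformally onto $\Omega=\{\im E<\pi/2\delta\}\setminus(-\infty,0]$. Let $Z:\Omega\to\C_+$ be its inverse, which is written in \cite{M} with the Lambert $W$-function. It maps $(0,\infty)$ onto the quadratrix $\{\kappa\cot(2\delta\kappa)+\ii\kappa:0<\kappa<\pi/2\delta\}$. For $E>0$ define
\[
\kappa(E)=\im Z(E),\qquad k(E)=Z(-E-\ii0)-Z(-E+\ii0)>0,
\]
and extend both functions by zero to $E\le0$.

For each $N$, the dispersion parameter and the eigenvalues $E_1>\dots>E_N$ are determined by
\[
\epsilon=\frac1{2\pi N}\int k(u_0)\,\dd x,\qquad
\cN(E):=\frac1{2\pi\epsilon}\int k(u_0-E)\,\dd x,\qquad \cN(E_j)=j-\tfrac12 .
\]
Write $\zeta_j=Z(E_j)$ and $\kappa_j=\kappa(E_j)$. The norming constants, with their space and time dependence included, are $c_j(z,t)=\ee^{2V(E_j;z,t)}$, where
\begin{align*}
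\epsilon V(E;z,t)&=\theta(E)-z\kappa(E)-t\im\big(Z(E)-\tfrac1{2\delta}\big)^2,\\
\theta(E)&=\kappa(E)x_+(E)+\int_{x_+(E)}^\infty\big[\kappa(E)-\kappa(E-u_0)\big]\dd x .
\end{align*}
With $\mathsf C_{jl}=\ii/(\zeta_j-\bar\zeta_l)$, the ensemble is
\begin{equation}\label{eq:SSE}
u_N(x,t)=-\ii\epsilon\,\partial_x\log\frac{\tau(x+\ii\delta\epsilon,t)}{\tau(x-\ii\delta\epsilon,t)},
\qquad \tau(z,t)=\det\big(I+\diag(c_j(z,t))\,\mathsf C\big).
\end{equation}
It solves \eqref{eq:ILW} exactly \cite[Chapter 5]{Matsuno}. This is the function $u_N^{\rm SSE}$ of \cite{M}, where $R^{\rm Wyl}=\pi\epsilon\cN$ and $\theta_+=\theta$. We use the sign of $\theta_+$ and the normalization of $c_j$ that appear in the determinant expansion of \cite[Section 3.1]{M}, on which the proofs there are based. (Definition 2.3 of \cite{M} is printed with the opposite sign.)

\subsection{Results and Outline}

Let $U_N(x,t)=\int_x^\infty u_N$ and $\UB(x,t)=\int_x^\infty\uB$. All norms $\|\cdot\|_p$ are taken in $x\in\R$.

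\begin{theorem}[Up to the catastrophe]\label{thm:A}
Let $u_0$ be admissible. There is a constant $C$ such that for all $N\ge2$ and $0\le t<t_c$,
\begin{equation}\label{eq:A}
\|U_N-\UB\|_\infty\le C\,\frac{\log N}{N},\qquad
\|u_N-\uB\|_2\le C\Big(\frac{\log N}{N}\Big)^{1/2}.
\end{equation}
Both rates are optimal. For every admissible $u_0$ and every $t\in(0,t_c)$, there is $c>0$ with $\|U_N-\UB\|_\infty\ge c\log N/N$ for all large $N$. For some smooth admissible $u_0$,
\begin{equation}\label{eq:Alow}
\sup_{0\le t<t_c}\|u_N-\uB\|_2\ge c\Big(\frac{\log N}{N}\Big)^{1/2}\quad\text{for all large }N.
\end{equation}
\end{theorem}

\begin{theorem}[Away from the catastrophe]\label{thm:B}
Let $u_0$ be admissible and let $\cI\subset(0,t_c)$ be a compact interval. If $u_0'$ is bounded, $\cI$ may also contain $0$. For every $\eta>0$ there is a constant $C$ such that for all $N\ge2$ and $t\in\cI$,
\begin{gather}
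\|u_N-\uB\|_2\le CN^{-2/3+\eta},\qquad \|u_N-\uB\|_\infty\le CN^{-1/6+\eta},\label{eq:B}\\
\int_\R\Big|U_N-\UB-\frac{\delta}{\pi}\,k(\uB)\,\epsilon\log N\Big|\,|\uB_x|\,\dd x\le\frac CN.\label{eq:Bexp}
\end{gather}
The exponent $2/3$ is optimal. There is an admissible $u_0$ with bounded derivative such that, for every $\cI$ of positive length,
\begin{equation}\label{eq:Blow}
\sup_{t\in\cI}\|u_N-\uB\|_2\ge c\,N^{-2/3}(\log N)^{-3}\quad\text{for all large }N.
\end{equation}
\end{theorem}

Thus the ensemble converges uniformly in $x$ and locally uniformly in $0<t<t_c$. Uniform convergence can fail on $\R\times(0,t_c)$, because the example for \eqref{eq:Alow} develops a jump at $t_c$.

After the catastrophe, $u_N$ has a distributional limit described by an equilibrium problem \cite[Theorem 3.5]{M}. Its primitive $\overline U$ is given in \eqref{eq:Ubar} below.

\begin{theorem}[Beyond the catastrophe]\label{thm:C}
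Let $u_0$ be admissible. Suppose also that $u_0$ is $C^2$ near $x_{\max}$ with $u_0''(x_{\max})<0$, and that $\liminf_{|x|\to\infty}|u_0'|/u_0>0$. Then for all $N\ge2$ and $t\in\R$,
\[
\|U_N-\overline U\|_\infty\le C\,\frac{\log N+|t|}{N}.
\]
\end{theorem}

The proofs in \cite{LL,M} replace $\tau$ by the largest term of its minor expansion. We instead show in Section~\ref{sec:min} that $-\epsilon\partial_x\log\tau$ is the minimum of a quadratic functional on the Hardy space, as for a Christoffel function. A trial function then gives an upper bound. Lower bounds follow from the particle--hole duality familiar from discrete orthogonal polynomials \cite{BKMM}.

In Section~\ref{sec:eq} the trial functions are Blaschke products obtained by discretizing a potential, as in weighted approximation theory \cite{Totik}. This proves \eqref{eq:A} and Theorem~\ref{thm:C}. In Section~\ref{sec:fine} we use a trial function of WKB type to prove \eqref{eq:B} and \eqref{eq:Bexp}. Its construction borrows the non-analytic extensions of K.~T.-R.~McLaughlin and P.~D.~Miller \cite{MM}. Section~\ref{sec:opt} proves the lower bounds.

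Below, $N$ is large, and $c,C>0$ and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $N$. Note that $\epsilon\asymp1/N$. We abbreviate
\[
v=\uB(\cdot,t),\qquad w=u_N-v,\qquad Y=U_N-\UB .
\]

\section{The $N$-Soliton Formula as a Minimum Problem}\label{sec:min}

Give the Hardy space $H^2$ of $\C_+$ the norm $\|f\|^2=\frac1{2\pi}\int_\R|f|^2$. Its reproducing kernel at $\zeta_l$ is $\ii/(\zeta-\bar\zeta_l)$, so $\mathsf C$ is a positive definite Gram matrix. For a vector $(c_j)$ of nonzero numbers put $\mathsf A=\diag(c_j^{-1})+\mathsf C$. When $\mathsf A$ is invertible, define
\[
r=\mathsf A^{-1}\mathbf 1,\qquad Q(c)=\sum_jr_j,\qquad p_j=\frac{|r_j|^2}{|c_j|},\qquad m_c(\zeta)=1-\sum_l\frac{\ii r_l}{\zeta-\bar\zeta_l},
\]
where $\mathbf 1=(1,\dots,1)^T$. Then $m_c(\zeta_j)=r_j/c_j$. We have
\[
\diag(\zeta_j)\mathsf A-\mathsf A\diag(\bar\zeta_j)=2\ii\diag(\kappa_j/c_j)+\ii\mathbf 1\mathbf 1^T .
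\]
Multiplying by $\mathsf A^{-1}$ and taking the trace gives
\begin{equation}\label{eq:Qtau}
Q(c)=\sum_j2\kappa_jc_j\,\partial_{c_j}\log\det\big(I+\diag(c)\mathsf C\big).
\end{equation}
In particular $Q(z,t):=Q(c(z,t))=-\epsilon\partial_z\log\tau$. We often omit $t$.

For a finite set $S\subset(0,\infty)$ let $B_S(\zeta)=\prod_{E\in S}(\zeta-Z(E))/(\zeta-\overline{Z(E)})$. We write $B$ when $S=\{E_1,\dots,E_N\}$.

\begin{lemma}\label{lem:Q}
Let all $c_j,c_j'$ be positive, and put $\tilde c_j=c_j^{-1}|B'(\zeta_j)|^{-2}$. Then $Q$ is nondecreasing in each $c_j$, and
\begin{gather}
Q(c)=\min_{m\in1+H^2}\Big\{\|m-1\|^2+\sum_jc_j|m(\zeta_j)|^2\Big\},\label{eq:min}\\
Q(c)+Q(\tilde c)=2\sum_j\kappa_j,\label{eq:dual}\\
|Q(c)-Q(c')|\le C\max_j\kappa_j|\log(c_j/c_j')|.\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{eq:min} we may project $m-1$ onto the span of the $N$ kernels. The remaining finite-dimensional problem is minimized by $m_c$, with value $r^*\mathsf Ar=Q(c)$. Monotonicity follows.

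Let $\mathsf C_S$ denote a principal submatrix. Cauchy's determinant formula gives
\[
\det\mathsf C_{S^c}=\det\mathsf C\,\det\mathsf C_S\prod_{j\in S}|B'(\zeta_j)|^{-2}.
\]
Expanding in principal minors, we get $\det(I+\diag(c)\mathsf C)=\det(\diag(c)\mathsf C)\det(I+\diag(\tilde c)\mathsf C)$. Now \eqref{eq:Qtau} gives \eqref{eq:dual}.

For later use we prove the last estimate with complex constants $c_j=|c_j|\ee^{-2\ii\kappa_jy}$. On the quadratrix, the angle $\vartheta(\kappa)=\arg(\zeta-1/2\delta)$ satisfies $2\delta\kappa=\arg\zeta<\vartheta<\pi$, and it tends to $\pi/2$ as $\kappa\to0$. By compactness there is $\delta'>\delta$ such that $\vartheta(\kappa)-2\kappa y$ stays in a compact subset of $(0,\pi)$ for $0<\kappa\le\kappa(\um)$ and $0\le y\le\delta'$. For $0<y\le\delta'$ the matrix $\mathsf A$ has positive definite imaginary part, so it is invertible. The partial fraction expansion of $m_c(\zeta)\overline{m_c(\bar\zeta)}$ gives
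\[
0\le|m_c(\xi)|^2=1+2\re\sum_j\frac{\ii p_j\ee^{2\ii\kappa_jy}}{\xi-\zeta_j},\qquad\xi\in\R .
\]
At $\xi=1/2\delta$ this says $2\sum_jp_j\sin(\vartheta(\kappa_j)-2\kappa_jy)/|\zeta_j-1/2\delta|\le1$. Since $|\zeta_j-1/2\delta|\asymp\kappa_j$,
\begin{equation}\label{eq:p}
\sum_jp_j/\kappa_j\le C\qquad(0\le y\le\delta').
\end{equation}
For $y=0$ we have $\partial Q/\partial\log c_j=p_j$, and \eqref{eq:lip} follows.
\end{proof}

Put $\hat\kappa(E)=\int_0^E\kappa$. Since $\frac{\dd}{\dd E}(Z-1/2\delta)^2=-2Z$, we have
\begin{equation}\label{eq:khat}
-\im\big(Z(E)-\tfrac1{2\delta}\big)^2=2\hat\kappa(E).
\end{equation}

\begin{lemma}\label{lem:u}
For all $t\in\R$ and $p\ge0$, we have $u_N\ge0$ and $\|\partial_x^pu_N\|_\infty\le C_pN^p$. With the probability density $\phi(x)=\frac\pi{4\delta\epsilon}\sech^2\frac{\pi x}{2\delta\epsilon}$,
\begin{equation}\label{eq:conv}
2\delta\epsilon\,Q=U_N*\phi=U_N+O(\epsilon)\quad\text{on }\R.
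\end{equation}
Moreover, $\int u_N=4\delta\epsilon\sum_j\kappa_j$ and $\int u_N^2=8\delta\epsilon\sum_j\hat\kappa(E_j)$.
\end{lemma}

\begin{proof}
From $\bar Q=r^*\mathsf Ar$ we get $-\im Q(x+\ii\epsilon y)=\sum_jp_j\sin(2\kappa_jy)$. By \eqref{eq:p}, this harmonic function lies in $[0,C]$ for $0\le y\le\delta'$. Since $u_N=-2\im Q(x+\ii\delta\epsilon)$ and $\delta<\delta'$, interior estimates give the first assertion.

Next, $u_N(x)=-\int_{-\delta\epsilon}^{\delta\epsilon}Q'(x+\ii y)\,\dd y$, and $Q'$ decays exponentially. Convolution with $\phi$ has symbol $\delta\epsilon\xi/\sinh(\delta\epsilon\xi)$. Hence $u_N*\phi=-2\delta\epsilon Q'$, which integrates to \eqref{eq:conv}. Letting $x\to-\infty$ and using \eqref{eq:dual} gives $\int u_N$. Finally, integrate $\partial_tU_N=u_N^2+\epsilon\cT\partial_xu_N$ over $\R$, as in \cite[Lemma 3.10]{M}. This gives $\int u_N^2=2\delta\epsilon^2\partial_t\log\tau|_{x=-\infty}$, which we evaluate by \eqref{eq:khat}.
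\end{proof}

\section{Comparison with the Equilibrium Problem}\label{sec:eq}

\subsection{Potentials on the Quadratrix}

Near any bounded real interval, $Z$ is an analytic function of $\sqrt E$ with nonzero derivative. There we have $|Z'(E)|\asymp|E|^{-1/2}$ and $\im Z(E)\asymp\re\sqrt E$. For bounded $E>0$, both $f=\kappa$ and $f=k$ satisfy
\[
f\asymp E^{1/2},\qquad f'\asymp E^{-1/2},\qquad |f^{(p)}|\le C_pE^{1/2-p}.
\]
Also, $k$ is concave on $[0,\infty)$, because $k(E)$ is the length of a sublevel set of the convex function $-\mathsf E$ on $(0,\infty)$.

For a density $\mu$ and a positive measure $\lambda$, both on $(0,\um)$, define
\[
G(E,E')=\log\Big|\frac{Z(E)-\overline{Z(E')}}{Z(E)-Z(E')}\Big|,\qquad
\cG\mu(E)=\int G(E,E')\mu(E')\,\dd E',
\]
\[
\mu_\lambda(E)=\frac1{2\pi\epsilon}\int k'(a-E)\,\dd\lambda(a)\qquad(E>0).
\]

\begin{lemma}\label{lem:pot}
If $\int\sqrt a\,\dd\lambda<\infty$, then
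\begin{gather}
\epsilon\,\cG\mu_\lambda(E)=\int\im\big[Z(E)-Z(E-a)\big]\dd\lambda(a)\qquad(E\in\Omega),\label{eq:pot}\\
4\delta\epsilon\int\kappa\mu_\lambda=\int a\,\dd\lambda,\qquad 8\delta\epsilon\int\hat\kappa\mu_\lambda=\int a^2\,\dd\lambda.\label{eq:mom}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat a point mass at $a$. The map $g_a(\zeta)=Z(\mathsf E(\zeta)-a)$ takes $\C_+\setminus Z((0,a])$ conformally onto $\C_+$, and
\begin{equation}\label{eq:g}
g_a(\zeta)=\zeta+a+\frac a{2\delta\zeta}+O(\zeta^{-2})\qquad(\zeta\to\infty).
\end{equation}
So $\im(\zeta-g_a)$ is continuous, is harmonic off the slit, and vanishes on $\R$ and at infinity. In the variable $E$, the two normal derivatives of $\im Z(E-a)$ on $(0,a)$ add up to $k'(a-E)$. Green's formula gives \eqref{eq:pot}. The coefficient of $1/\zeta$ at infinity gives $\int_0^a\kappa(E)k'(a-E)\,\dd E=\pi a/2\delta$. This identity and its integral in $a$ give \eqref{eq:mom}.
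\end{proof}

For $0\le t<t_c$, the function $v$ has a single lobe and takes the value $a$ at $x_\pm(a,t)=x_\pm(a)+2at$. Let $\sigma_+$ and $\sigma_-$ be the images under $v$ of Lebesgue measure on its right and left flanks. Their sum $\sigma$ does not depend on $t$, and the density of eigenvalues is $\nu:=-\cN'=\mu_\sigma$. Admissibility and monotonicity of the tails give $u_0\lesssim(1+|x|)^{-3}$. Therefore, for $a>0$ and intervals $J$,
\begin{equation}\label{eq:tail}
\sigma((a,\infty))\lesssim a^{-1/2},\qquad
\int_J\nu\lesssim N\int\min(u_0,|J|)^{1/2}\,\dd x\lesssim N|J|^{1/6}.
\end{equation}

By Fubini's theorem, $\theta(E)=\int_0^E\kappa'(E-a)x_+(a)\,\dd a$. With \eqref{eq:khat}, this shows that $\epsilon V(E;0,t)$ is the function $\theta$ computed from $v$ in place of $u_0$. Let $\lambda_x$ be the image under $v$ of Lebesgue measure on $(x,\infty)$. Then \eqref{eq:pot} gives
\begin{equation}\label{eq:frechet}
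\epsilon\big(V(E;x,t)-\cG\mu_{\lambda_x}(E)\big)=\int_x^{x_+(E,t)}\kappa(E-v(x'))\,\dd x'.
\end{equation}
This recovers the one-band solution of \cite[Theorem 3.9]{M}.

Let $\langle y\rangle$ be $y$ minus the nearest integer. Put $\psi=\langle\cN\rangle$ on $[0,\um]$ and $\psi=0$ elsewhere. For absolutely continuous $f$,
\begin{equation}\label{eq:EM}
\sum_jf(E_j)-\int f\nu=-\int f'\psi .
\end{equation}
Combine this with Lemma~\ref{lem:u}, with \eqref{eq:mom} for $\lambda=\sigma$, and with $\|w\|_2^2=\|u_N\|_2^2-\|v\|_2^2-2\int wv$. We obtain
\begin{equation}\label{eq:L2}
\int u_N-\int u_0=-4\delta\epsilon\int\kappa'\psi,\qquad
\|w\|_2^2=-8\delta\epsilon\int\kappa\psi-2\int Yv_x\,\dd x .
\end{equation}

\subsection{Blaschke Products as Trial Functions}

Let $\mu\ge0$ satisfy $\int_J\mu\lesssim N|J|^{1/6}$ for all intervals $J$. We say that a finite set $S\subset(0,\um)$ \emph{discretizes} $\mu$ if the points of $S\cup\{0\}$ are $cN^{-6}$-separated and
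\[
\sup_E\Big|\#\big(S\cap(0,E)\big)-\int_0^E\mu\Big|\le C .
\]
Such a set always exists: take the first points at which $\int_0^E\mu$ reaches each positive integer below the total mass. By \eqref{eq:tail}, the eigenvalues discretize $\nu$.

\begin{lemma}\label{lem:Bl}
If $S$ discretizes $\mu$, then $\|B_S-1\|^2=2\int\kappa\mu+O(1)$. Uniformly in $\zeta=Z(E)\in\C_+$,
\[
|B_S(\zeta)|=N^{O(1)}\,\ee^{-\cG\mu(E)}\min\{1,\dist(\zeta,Z(S))\}.
\]
In particular $|B'(\zeta_j)|=N^{O(1)}\ee^{-\cG\nu(E_j)}$.
\end{lemma}

\begin{proof}
On $\R$ we have $|B_S-1|^2=2\re(1-B_S)$. Closing the contour gives $\|B_S-1\|^2=2\sum_S\kappa$, and integration by parts gives the first claim.

Let $\varrho=N^{-7}$. Define $G_\varrho$ by replacing each of the two distances in $G$ by its maximum with $\varrho$. As a function of $E'\in[0,\um]$, it has supremum and total variation $O(\log N)$. Hence $\sum_SG_\varrho-\int G_\varrho\mu=O(\log N)$. Next, $0\le G-G_\varrho\le\log^+(\varrho/|\zeta-Z(E')|)$, so $\int(G-G_\varrho)\mu\lesssim N\varrho^{1/6}\le1$. Finally, separation gives $\sum_S(G-G_\varrho)=\log^+(\varrho/\dist(\zeta,Z(S)))$. Since $-\log|B_S|=\sum_SG$, the lemma follows.
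\end{proof}

\begin{lemma}\label{lem:round}
Fix real $x,t$. Let $0\le\mu\le\nu$, let $S\subset\{E_1,\dots,E_N\}$ discretize $\mu$, and let $D\ge\log N$. Suppose that $\kappa_j(V-\cG\mu)(E_j)$ is at most $D$ when $E_j\notin S$, and at least $-D$ when $E_j\in S$. Then
\[
U_N(x,t)=4\delta\epsilon\int\kappa\mu+O(D/N).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Bl}, $c_j|B_S(\zeta_j)|^2\le N^C\ee^{2D/\kappa_j}$ for every $j$. Replace $c_j$ by $c_j\ee^{-C'D/\kappa_j}$, with $C'$ so large that these terms have sum at most $1$. By \eqref{eq:lip}, this changes $Q$ by $O(D)$. Taking $m=B_S$ in \eqref{eq:min} gives $Q(c)\le2\int\kappa\mu+CD$.

The remaining eigenvalues discretize $\nu-\mu$, and $\tilde c_j=N^{O(1)}\ee^{2(\cG\nu-V)(E_j)}$. The same argument therefore gives $Q(\tilde c)\le2\int\kappa(\nu-\mu)+CD$. By \eqref{eq:dual} and \eqref{eq:EM}, this is the matching lower bound for $Q(c)$. Now apply \eqref{eq:conv}.
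\end{proof}

To choose $S$, call $\{j-1\le\cN\le j\}$ the $j$th \emph{cell}, and let $M_j$ be the $\mu$-mass of the first $j$ cells. The set
\begin{equation}\label{eq:S}
S=\{E_j:\lfloor M_j\rfloor>\lfloor M_{j-1}\rfloor\}
\end{equation}
discretizes $\mu$. It omits $E_j$ if the $j$th cell has $\mu$-mass $0$, and contains $E_j$ if that mass is $1$.

\begin{proof}[Proof of \eqref{eq:A}]
Take $\mu=\mu_{\lambda_x}$. By \eqref{eq:frechet}, $V=\cG\mu$ for $E\le v(x)$. For $E>v(x)$ there are two cases. If $x$ is on the right flank, then $V\le\cG\mu$ and $\mu=0$. If $x$ is on the left flank, then $V\ge\cG\mu$ and $\mu=\nu$. So Lemma~\ref{lem:round} applies with $D=\log N$ to the set \eqref{eq:S}, after we add or remove at most the eigenvalue in the cell containing $v(x)$. By \eqref{eq:mom}, $\|Y\|_\infty\lesssim\log N/N$, uniformly in $t$. The $L^2$ bound follows from \eqref{eq:L2}, because $\|v_x\|_1=2\um$.
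\end{proof}

\subsection{Beyond the Catastrophe}

We use the following facts from \cite[Theorems 3.4 and 3.7]{M}. For all real $x,t$, the functional $\int(\frac12\cG\mu-V)\mu$ has a unique minimizer $\mu^{\min}$ over $0\le\mu\le\nu$. Almost everywhere, $\mu^{\min}=0$ where $V<\cG\mu^{\min}$, and $\mu^{\min}=\nu$ where $V>\cG\mu^{\min}$. Since $\epsilon\mu^{\min}$ does not depend on $N$, neither does
\begin{equation}\label{eq:Ubar}
\overline U(x,t):=4\delta\epsilon\int\kappa\,\mu^{\min}\,\dd E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The density of $\sigma$ is $O(a^{-1}(\um-a)^{-1/2})$, and it is comparable to $(\um-a)^{-1/2}$ near $\um$. Hence $N\lesssim\nu\lesssim NE^{-1/2}$. In the variable $\kappa$, the density of eigenvalues thus lies between $cN\kappa$ and $CN$, and the $j$th cell has length $O(1/N\kappa_j)$.

The potential of a density bounded by $CN$ has modulus of continuity $CNs\log(C/s)$. So for $0\le\mu\le\nu$, the oscillation of $\cG\mu$ on the $j$th cell is $O(\log N/\kappa_j)$. By \eqref{eq:frechet}, $V(\cdot\,;x_{\max},0)$ is such a potential. Therefore $V-\cG\mu^{\min}$ oscillates by at most $D/\kappa_j$ on that cell, where $D=C(\log N+|x|+|t|)$.

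Define $S$ by \eqref{eq:S} with $\mu=\mu^{\min}$. If $E_j\notin S$, the cell contains a point where $V\le\cG\mu^{\min}$. If $E_j\in S$, it contains a point where $V\ge\cG\mu^{\min}$. Lemma~\ref{lem:round} gives $|U_N-\overline U|\lesssim D/N$. This proves the theorem for $|x|\le X:=C_1(\log N+|t|)$, with any fixed $C_1$. It also shows that $U_N\to\overline U$ pointwise, so $\overline U$ is nonincreasing with values in $[0,\int u_0]$.

Since $0\le\hat\kappa\le\um\kappa$, monotonicity of $Q$ gives
\[
Q(x+2\um|t|,0)\le Q(x,t)\le Q(x-2\um|t|,0).
\]
Use \eqref{eq:A} at $t=0$ and the exponential decay of $u_0$. For $C_1$ large, they show that $U_N(X,t)$ and $\int u_0-U_N(-X,t)$ are $O(\log N/N)$. Both $U_N$ and $\overline U$ are monotone, and $\int u_N=\int u_0+O(\epsilon)$. So the estimate extends to $|x|\ge X$.
\end{proof}

\section{Refined Analysis Before the Catastrophe}\label{sec:fine}

Fix $\cI$ as in Theorem~\ref{thm:B}, and fix $0<\eta<1/10$. Along characteristics $v_x=u_0'/(1+2tu_0')$, so $v_x$ is bounded for $t\in\cI$. Consequently
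\begin{equation}\label{eq:siglow}
\dd\sigma_\pm\ge c\,\dd a\quad\text{on }(0,\um),\qquad \|v_x\|_2\le C.
\end{equation}
No upper bound on the density of $\sigma$ will be used. We set
\[
\ell=\epsilon^{2/3},\qquad M=N^\eta,\qquad d=(M\epsilon)^{2/3},\qquad L=\log^2N .
\]

\subsection{The Distribution of the Eigenvalues}

\begin{lemma}\label{lem:osc}
For every interval $J\subset[0,\um]$ we have $|\int_J\psi|\lesssim\epsilon^{1/3}|J|^{1/2}$. Consequently
\begin{equation}\label{eq:L2fine}
\int u_N-\int u_0=O(\epsilon^{4/3}\log N),\qquad \|w\|_2^2=-2\int Yv_x\,\dd x+O(\epsilon^{4/3}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|J|\ge\ell$. For $E\in J$ let $T(E)=\frac1{2\pi\epsilon}\int_{a>E}k'(a-\inf J)\,\dd\sigma(a)$. Then $-\dd T\gtrsim\epsilon^{-1}|J|^{-1/2}\dd\sigma$. By \eqref{eq:siglow}, the part of $J$ where $T<1/\ell$ has length $O(\epsilon^{1/3}|J|^{1/2})$.

For $p\ge0$ let $\ell_p=2^{-p}\ell$ and $J_p=\{1/\ell_p\le T<2/\ell_p\}$. Then $\sigma(J_p)\lesssim\epsilon|J|^{1/2}/\ell_p$. On $J_p$ put
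\[
\tilde\nu(E)=\frac1{2\pi\epsilon}\int_{a>\sup J_p}k'(a-E)\,\dd\sigma+\frac1{2\pi\epsilon}\int_{E<a\le\sup J_p}k'(a-E+\ell_p)\,\dd\sigma .
\]
Since $k$ is concave, the first term is monotone and at least $1/\ell_p$, and $\tilde\nu\le\nu$. The second term has variation $O(\ell_p^{-1/2}\sigma(J_p)/\epsilon)$. Also $\int_{J_p}(\nu-\tilde\nu)\lesssim\ell_p^{1/2}\sigma(J_p)/\epsilon$.

Write $\psi=\psi\nu/\tilde\nu-\psi(\nu-\tilde\nu)/\tilde\nu$. The function $\psi\nu=-\langle\cN\rangle\cN'$ has a bounded primitive, so we can integrate the first term by parts. This gives
\[
\Big|\int_{J_p}\psi\Big|\lesssim\ell_p+\ell_p^{3/2}\sigma(J_p)/\epsilon\lesssim(\ell_p|J|)^{1/2}.
\]
Summing over $p$ proves the first claim. For \eqref{eq:L2fine}, integrate by parts in \eqref{eq:L2} on each dyadic interval above $\ell$, and use $|\psi|\le1/2$ on $(0,\ell)$.
\end{proof}

Fix a level $b\in(0,\um)$. Constants will not depend on $b$. For $n\ge0$ define a grid by
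\[
e_n=b-dn^{2/3},\qquad d_n=d(1+n)^{-1/3},\qquad s_n=d(1+n)^{2/3},\qquad I_n^p=[e_{n+p},e_{n-p}],
\]
with $e_n=b$ for $n<0$. The local mesh size is comparable to $d_n$, and $d_n\sqrt{s_n}=M\epsilon$. Let $n_*$ be the first index with $e_{n_*}\le0$. Then $n_*\lesssim d^{-3/2}$.

Choose $0\le\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For $E\le b$ put $\chi_n(E)=\chi\big(((b-E)/d)^{3/2}-n\big)$. These functions form a partition of unity, and $\chi_n$ is supported in $I_n^1$. On $E<b$ let
\[
\dd\omega=\frac1{2\pi}k'(b-E)\,\dd E,\qquad\text{so that}\qquad\int\chi_n\,\dd\omega\asymp\omega_n:=\sqrt d\,(1+n)^{-2/3}.
\]
For $0\le n\le n_*$ we measure the irregularity of the eigenvalues near $e_n$ by
\[
\Lambda_n=\min\Big\{1,\ \sqrt{\frac d{s_n}}+\sqrt{\frac d{e_{n+9}}}+\frac1\epsilon\int_{a\ge e_{n+9}}\frac{d_n^2\,\dd\sigma(a)}{(|a-e_n|+d_n)^{3/2}}\Big\},
\]
with $\Lambda_n=1$ if $e_{n+9}\le0$. All our errors will be bounded in terms of $\cR(b)=\sum_{n\le n_*}\omega_n\Lambda_n$. Note that $\cR(b)\ge\sqrt d\ge\epsilon^{1/3}$.

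\begin{lemma}\label{lem:R}
$\int_0^{\um}\cR(b)\,\dd b\lesssim M\epsilon^{1/3}\log N$.
\end{lemma}

\begin{proof}
Fix $n$. Then $d_n$, $s_n$ and $b-e_n$ do not depend on $b$. Put $a_*=d_n\epsilon^{-2/3}=M^{2/3}(1+n)^{-1/3}$. The levels $b$ with $n\le n_*$ and $e_{n+9}\le a_*$ have measure $O(a_*)$. By Fubini's theorem and \eqref{eq:tail}, the integral of $\Lambda_n$ over the levels with $e_{n+9}>a_*$ is
\[
\lesssim(1+n)^{-1/3}+\sqrt d+\epsilon^{-1}d_n^{3/2}a_*^{-1/2}\lesssim a_* .
\]
Now multiply by $\omega_n$ and sum over $n\lesssim d^{-3/2}$.
\end{proof}

Let $\gamma>0$ be a small constant, to be fixed in a moment. We classify the indices as follows.
\begin{itemize}
\item An index $n\le n_*$ is \emph{rough} if $\Lambda_n\ge\gamma$. In particular $0$ and $n_*$ are rough.
\item An index $n\le n_*$ is \emph{deep} if it is within distance $15$ of a rough index.
\item An index $n\ge0$ is \emph{bad} if it is within distance $20$ of a rough index.
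\item An index $n\le n_*$ is \emph{good} if it is not bad.
\end{itemize}
If $n\le n_*$ is not rough, then $d_n/s_n$ and $d_n/e_n$ are at most $\Lambda_n<\gamma$. For such $n$ define
\[
\nu_n=\frac1{2\pi\epsilon}\int_{a>e_{n-9}}k'(a-e_n)\,\dd\sigma(a),\qquad \alpha_n=\frac{2\pi\nu_n}{|Z'(e_n)|}.
\]
By \eqref{eq:siglow} and \eqref{eq:tail}, $M/d_n=\sqrt{s_n}/\epsilon\lesssim\nu_n\le N^C$, so $|\log\alpha_n|\lesssim\log N$. For intervals $J\subset I_n^3$ we have
\begin{equation}\label{eq:lin}
\int_J|\nu-\nu_n|\le C\Lambda_n(|J|/d_n)^{1/2}.
\end{equation}
Indeed, the points $a\in I_n^9$ contribute $O(\epsilon^{-1}\sigma(I_n^9)|J|^{1/2})$. For $a>e_{n-9}$ we use $|k'(a-E)-k'(a-e_n)|\lesssim d_n(a-e_n)^{-3/2}$. The constant in \eqref{eq:lin} does not depend on $\gamma$. We now fix $\gamma\le1/100$ so that the right side of \eqref{eq:lin} is at most $1/4$. Note that $\sum_{n\text{ bad}}\omega_n\lesssim\cR(b)$.

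Next, let $n\le n_*$ be arbitrary, and let $f\in C_c^\infty(I_n^1)$ satisfy $|f^{(p)}|\le C_pd_n^{-p}$ for all $p\ge0$. Then
\begin{equation}\label{eq:star}
\Big|\int f\psi\Big|\lesssim\Lambda_nd_n .
\end{equation}
This is trivial if $n$ is rough. Otherwise, \eqref{eq:lin} shows that on $I_n^1$ the function $\cN$ is within $C\Lambda_n$ of an affine function $\cN_0$ of slope $-\nu_n$. Hence $\int_{I_n^1}|\psi-\langle\cN_0\rangle|\lesssim\Lambda_nd_n$. Repeated integration by parts gives $\int f\langle\cN_0\rangle=O(d_nM^{-p})$ for every $p$. This suffices, because $\Lambda_n\gtrsim\sqrt d$. Combining \eqref{eq:EM}, \eqref{eq:lin} and \eqref{eq:star}, we get
\begin{equation}\label{eq:quad}
\sum_j\chi_n(E_j)=\nu_n\int\chi_n\,\dd E+O(\Lambda_n)\qquad(n\text{ good}).
\end{equation}

\subsection{The Dual Norming Constants}

Put $q_j^+=1$ and $q_j^-=\ee^{-2\cG\nu(E_j)}|B'(\zeta_j)|^{-2}$. Lemma~\ref{lem:Bl} gives $q_j^-=N^{O(1)}$. Near good indices we need a sharper bound.

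\begin{lemma}\label{lem:dual}
If $n$ is good and $E_j\in I_n^1$, then $q_j^-\le\alpha_n^{-2}\ee^{2\Lambda_n^*}$, where
\[
\Lambda_n^*=C\log N\sum_{n'\le n_*,\ |n'-n|\le n/2}\frac{\Lambda_{n'}}{1+|n-n'|}.
\]
Moreover $\Lambda_n^*\lesssim L$ and $\sum_{n\text{ good}}\omega_n\Lambda_n^*\lesssim L\cR(b)$.
\end{lemma}

\begin{proof}
The last two bounds are immediate, since $\omega_{n'}\asymp\omega_n$ in the sum.

Let $\cN_0(E)=\cN(E_j)-\nu_n(E-E_j)$ and $\psi_0=\langle\cN_0\rangle$. For $E$ near but not equal to $E_j$, integration by parts and the Fourier series of the sawtooth function give
\begin{align*}
-\log|B(Z(E))|-\cG\nu(E)&=-\,\mathrm{P.V.}\!\int\partial_{E'}G(E,E')\,\psi(E')\,\dd E',\\
-\log|2\sin\pi\nu_n(E-E_j)|&=\mathrm{P.V.}\!\int_\R\frac{\psi_0(E')}{E'-E}\,\dd E'.
\end{align*}
By \eqref{eq:lin}, $\psi-\psi_0$ is H\"older continuous near $E_j$ and vanishes there. So we may subtract and let $E\to E_j$. With $K(E')=-\partial_{E'}G(E_j,E')$, this yields
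\begin{equation}\label{eq:qerr}
\frac12\log q_j^-+\log\frac{2\pi\nu_n}{|Z'(E_j)|}=\int_\R\Big(K\psi-\frac{\psi_0}{E'-E_j}\Big)\dd E'.
\end{equation}
The function $G$ differs from $\log\big|(\sqrt E+\sqrt{E'})/(\sqrt E-\sqrt{E'})\big|$ by a smooth function of $(\sqrt E,\sqrt{E'})$. Hence
\[
K(E')=\frac{\sqrt{E_j/E'}}{E'-E_j}+\frac{\text{smooth function of }(\sqrt{E_j},\sqrt{E'})}{\sqrt{E'}} .
\]
Let $\varrho=\frac18\min(e_n,s_n)$. We split the integral in \eqref{eq:qerr} with the partition of unity.

\emph{Near part.} Let $\chi^\circ=\sum_{|n'-n|\le2}\chi_{n'}$. On its support, replacing $K$ by $1/(E'-E_j)$ costs $O(d_n/e_n)=O(\Lambda_n)$. We have $\psi-\psi_0=\cN-\cN_0$ unless a half-integer separates $\cN$ from $\cN_0$. The half-integer $\cN(E_j)$ never does so, because both functions decrease through it at $E_j$. By \eqref{eq:lin}, the others can do so only where $\nu_n(E'-E_j)$ is within $\min(C\Lambda_n,1/4)$ of a nonzero integer. Therefore
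\[
\int\chi^\circ\frac{|\psi-\psi_0|}{|E'-E_j|}\,\dd E'\lesssim\Lambda_n+\sum_{1\le p\le N^C}\frac{\Lambda_n}p\lesssim\Lambda_n\log N .
\]
Also $\int(1-\chi^\circ)\psi_0/(E'-E_j)\,\dd E'=O(M^{-p})$ for every $p$, by repeated integration by parts.

\emph{Middle part.} Suppose $|n'-n|\ge3$ and $|e_{n'}-e_n|\le\varrho$. Then $n'\le n_*$ and $|n'-n|\le n/2$. By \eqref{eq:star}, $\int\chi_{n'}K\psi=O(\Lambda_{n'}/|n-n'|)$.

\emph{Far part.} What remains of $K\psi$ is supported where $|E'-E_j|\gtrsim\varrho$. Decompose this region dyadically with respect to $E_j$ and to $0$, and integrate by parts using Lemma~\ref{lem:osc}. A block at distance $D$ from $E_j$ contributes $O(\epsilon^{1/3}D^{-1/2})$. A block with $E'\asymp D\le E_j/2$ contributes $O(E_j^{-1/2}\min(\sqrt D,\epsilon^{1/3}))$. The total is $O(\epsilon^{1/3}\varrho^{-1/2}\log N)=O(\Lambda_n\log N)$.

Finally, $|Z'(E_j)/Z'(e_n)|=1+O(\Lambda_n)$, and the lemma follows.
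\end{proof}

\subsection{A WKB Trial Function}

Write $c_j^+=c_j$, $c_j^-=\tilde c_j$ and $Q^\pm=Q(c^\pm)$. In view of \eqref{eq:L2fine} and \eqref{eq:dual}, we only need upper bounds: one for $Q^+$ on the right flank and one for $Q^-$ on the left flank. These contain the term
\[
\cH(b)=\sum_{n\text{ good}}\log\alpha_n\int\chi_n\,\dd\omega
\]
with opposite signs. This term has size $\log N$, but it cancels in the $L^2$ norm.

\begin{theorem}\label{thm:trial}
For each sign, each $t\in\cI$ and each $b\in(0,\um)$,
\[
\frac1\ell\int_0^\ell Q^\pm\big(x_\pm(b,t)\mp\xi\big)\,\dd\xi\le\frac1{2\delta\epsilon}\Big(\int_0^ba\,\dd\sigma_\pm+\frac{b\ell}2\Big)\pm\cH(b)+CL\cR(b).
\]
\end{theorem}

\begin{proof}
Fix the sign and $\xi\in[0,\ell]$, and evaluate $c_j^\pm$ at $x_\pm(b,t)\mp\xi$. We identify $E\in\Omega$ with $\zeta=Z(E)$. The construction involves a Taylor order $P$. We call a quantity \emph{negligible} if it is smaller than any prescribed power of $1/N$ once $P$ is fixed large enough. The exponents in bounds of the form $N^C$ do not depend on $P$.

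\medskip\noindent\textit{Step 1: A function analytic off the slit.}
Let $\lambda$ be $\sigma_\pm|_{(0,b)}$ plus a point mass $\xi$ at $b$. On $\Omega_b=\Omega\setminus(0,b]$ define
\[
\Phi=\exp\Big(\frac\ii\epsilon\int\big[Z(E)+a-Z(E-a)\big]\dd\lambda(a)\Big),\qquad A=(g_b')^{1/2}=\Big(\frac{Z'(E-b)}{Z'(E)}\Big)^{1/2},
\]
with $A\to1$ at infinity. By \eqref{eq:pot}, $|\Phi|=\ee^{-\cG\mu_\lambda}\le1$. By \eqref{eq:frechet}, \eqref{eq:siglow} and the definition of $\tilde c_j$,
\begin{equation}\label{eq:cPhi}
\begin{aligned}
c_j^\pm|\Phi(E_j)|^2&=q_j^\pm&&(E_j\le b),\\
c_j^\pm|\Phi(E_j)|^2&\le Cq_j^\pm\ee^{-c(E_j-b)^{3/2}/\epsilon}&&(E_j>b).
\end{aligned}
\end{equation}
In the second case the exact exponent is $\frac2\epsilon\big[\xi\kappa(E_j-b)-\int_b^{E_j}\kappa(E_j-a)\,\dd\sigma_\pm\big]$, and we used $\xi\le\epsilon^{2/3}$.

For good $n$, put $h_n=\frac12\log\alpha_n$ if the sign is $+$, and $h_n=-\frac12\log\alpha_n+\Lambda_n^*$ if it is $-$. Put $h_n=L$ for bad $n$, and $h_n=0$ for $n>n_*+20$. For $E\le b$ define
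\[
h(E)=\sum_nh_n\chi_n(E)+\sum_{n\le n_*\text{ not rough}}\frac{\chi_n(E)}\epsilon\int_{I_n^3}\kappa(E-a)\,\dd\sigma_\pm(a).
\]
The second sum lies between $0$ and $C\sum\Lambda_n\chi_n$. Its purpose is to cancel the non-smooth part of $\log|\Phi|$. We have $-C\log N\le h\le CL$, and $h\ge0$ for $E\le0$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:hcost}
2\int h\,\dd\omega=\pm\cH(b)+O(L\cR(b)).
\end{equation}
Let
\[
H(\zeta)=\frac1{\pi\ii}\int_0^\infty\frac{h(b+\mathsf E(s))}{s-g_b(\zeta)}\,\dd s,\qquad \Psi=\Phi A\ee^{-H}.
\]
Then $\re H$ is the bounded harmonic function on $\Omega_b$ that equals $h$ on both sides of $(-\infty,b]$ and $0$ on the rest of the boundary. Note that $H$ does not depend on $\xi$. By \eqref{eq:g},
\begin{equation}\label{eq:Q0}
\Psi=1-\frac{\ii Q_0}\zeta+O(\zeta^{-2}),\qquad Q_0=\frac1{2\delta\epsilon}\int a\,\dd\lambda+2\int h\,\dd\omega .
\end{equation}
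Denote the upper and lower boundary values on the slit $(0,b)$ by $\Psi_\uparrow$ and $\Psi_\downarrow$.

\medskip\noindent\textit{Step 2: Extension across the slit.}
Let $n\le n_*$ be an index that is not deep. On the rectangle $I_n^3+\ii(0,d_n)$ write $\Psi=\Pi\ee^\Theta$, where
\[
\Theta=-\frac\ii\epsilon\int_{I_n^9}Z(E-a)\,\dd\lambda(a)+\log A-H .
\]
On this rectangle $|\re\Theta|\lesssim L$. On its lower side,
\[
\re\Theta=\log|A|+\sum_{|n'-n|\le3}\chi_{n'}\Big(-h_{n'}+\frac1\epsilon\int_{I_n^9\setminus I_{n'}^3}\kappa(E-a)\,\dd\lambda(a)\Big).
\]
In the last integral $|E-a|\gtrsim d_n$ on the support of $\chi_{n'}$. So the $p$th derivative of these boundary values is $O(Ld_n^{-p})$. By boundary regularity for the Dirichlet problem, $|\Theta^{(p)}|\le C_pLd_n^{-p}$ on $I_n^1$ for $p\ge1$. Hence $f=\chi_n\ee^\Theta$ satisfies
\[
|f^{(p)}|\le C_pN^C\ee^{-h}(L/d_n)^p .
\]

The factor $\Pi$ continues analytically to $I_n^1+\ii(-d_n,0]$. The terms with $a<e_{n+9}$ are already analytic there. For $a>e_{n-9}$, Schwarz reflection continues $Z(E-a)$ with negative imaginary part. Comparing with the actual value of $\Phi$ at a point with $\im E=y<0$, and using \eqref{eq:siglow}, we find
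\[
|\Pi|\le|\Phi|\exp\Big(-\frac1\epsilon\int_{e_{n-9}}^b\im Z(E-a)\,\dd\sigma_\pm(a)\Big)\le|\Phi|\,\ee^{-c|y|\sqrt{s_n}/\epsilon}=|\Phi|\,\ee^{-cM|y|/d_n}.
\]
Take $\tilde\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For real $s$ and $y<0$ set
\[
F_n(s+\ii y)=\Pi(s+\ii y)\,\tilde\chi(y/d_n)\sum_{p=0}^Pf^{(p)}(s)\frac{(\ii y)^p}{p!}.
\]
The boundary value of $F_n$ from below is $\chi_n\Psi_\uparrow$. The $\dbar$-derivative of the sum is $\frac12f^{(P+1)}(s)(\ii y)^P/P!$. Therefore
\begin{equation}\label{eq:F}
|F_n|\le C_PN^C\ee^{-h(s)}|\Phi|,\qquad|\dbar F_n|\le C_PN^C(L/M)^P|\Phi| .
\end{equation}
For $y>0$ define $F_n$ in the same way from the lower rectangle. Its boundary value from above is then $\chi_n\Psi_\downarrow$.

\medskip\noindent\textit{Step 3: Removing the slit.}
If $n$ is deep, then $h\ge L$ on $I_n^4$. For a small constant $c_0$, the interval $I_n^4$ has harmonic measure at least $1/2$ in $\Omega_b$ from all points within $2c_0d_n$ of $I_n^1$. At these points $\re H\ge L/2-C\log N$.

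Choose a smooth function $0\le\beta\le1$ with $|\nabla\beta|\le N^C$, supported in the union of these neighborhoods, and equal to $1$ within $c_0d_n$ of $I_n^1$ for each deep $n$. In particular $\beta=1$ near both ends of the slit. Put
\[
\tilde m=(1-\beta)\Big(\Psi+\sum_{n\le n_*\text{ not deep}}F_n\Big).
\]
Both boundary values of $\tilde m$ on the slit equal $(1-\beta)(\Psi_\uparrow+\Psi_\downarrow)$, so $\tilde m$ is continuous on $\C_+$. Where $\nabla\beta\ne0$, the functions $\Psi/\Phi$ and $F_n/\Phi$ are $O(N^C\ee^{-L/2})$. With \eqref{eq:F}, this shows that $\dbar\tilde m/\Phi$ is negligible. It is supported in a fixed bounded set.

Let $S$ discretize $\mu_\lambda$, and define
\[
m(\zeta)=\tilde m(\zeta)-\frac{B_S(\zeta)}\pi\iint_{\C_+}\frac{\dbar\tilde m(\zeta')}{B_S(\zeta')(\zeta-\zeta')}\,\dd^2\zeta'.
\]
By the lower bound in Lemma~\ref{lem:Bl}, the integral is at most a negligible multiple of
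\[
\frac{1+\log^+(1/\dist(\zeta,Z(S)))}{1+|\zeta|}.
\]
By the upper bound in that lemma, $(1+|\zeta|)|m-\tilde m|/|\Phi|$ is negligible. Since $\dbar m=0$, we have $m\in1+H^2$. In view of \eqref{eq:cPhi}, inserting $m$ in \eqref{eq:min} gives, up to a negligible error,
\begin{equation}\label{eq:Qtrial}
Q^\pm\le\frac1{2\pi}\int_\R|\tilde m-1|^2\,\dd\zeta+\sum_jc_j^\pm|\tilde m(\zeta_j)|^2 .
\end{equation}

\medskip\noindent\textit{Step 4: Evaluation.}
Write $|\tilde m-1|^2=(|\tilde m|^2-1)-2\re(\tilde m-1)$. By Stokes' theorem and \eqref{eq:Q0}, $\int_\R\re(\tilde m-1)=-\pi Q_0$ up to a negligible error. For real $\zeta$ we have $|\tilde m|^2\le g_b'$. The map $g_b$ sends $\R\setminus\{1/2\delta\}$ increasingly onto the complement of an interval of length $k(b)$, so $\int_\R(g_b'-1)=-k(b)$. Thus, up to a negligible error,
\begin{equation}\label{eq:H2}
\frac1{2\pi}\int_\R|\tilde m-1|^2\le Q_0-\frac{k(b)}{2\pi}.
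\end{equation}

We turn to the sum in \eqref{eq:Qtrial}. Its terms vanish for $b\le E_j\le b+c_0d$. They are negligible for larger $E_j$ by \eqref{eq:cPhi}, because $d^{3/2}/\epsilon=M$.

For $E_j<b$, the parameter $\xi$ enters the term only through the relative phase of $\Psi_\uparrow$ and $\Psi_\downarrow$. This phase is a constant plus $\xi k(b-E_j)/\epsilon$. Moreover,
\[
|A_\uparrow|^2+|A_\downarrow|^2=\frac{k'(b-E)}{|Z'(E)|},\qquad \ee^{-2h}\le\sum_n\chi_n\ee^{-2h_n},
\]
the second by convexity. So the average of the $j$th term over $\xi\in[0,\ell]$ is at most
\[
\sum_n\chi_n(E_j)\,q_j^\pm\ee^{-2h_n}(1-\beta(E_j))^2\,\frac{k'(b-E_j)}{|Z'(E_j)|}\Big(1+\frac{C\epsilon^{1/3}}{\sqrt{b-E_j}}\Big).
\]
The bad indices contribute negligibly. For good $n$ we have $q_j^\pm\ee^{-2h_n}\le1/\alpha_n$, using Lemma~\ref{lem:dual} for the sign $-$. Summing over $j$ with \eqref{eq:quad}, we see that a good index contributes at most
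\[
(1+C\Lambda_n)\frac{k'(b-e_n)}{2\pi\nu_n}\sum_j\chi_n(E_j)\le\int\chi_n\,\dd\omega+C\omega_n\Lambda_n .
\]
Hence the averaged sum is at most $k(b)/2\pi+C\cR(b)$. Combining this with \eqref{eq:Qtrial}, \eqref{eq:H2}, \eqref{eq:Q0} and \eqref{eq:hcost} completes the proof.
\end{proof}

\subsection{Strong Convergence}

\begin{proof}[Proof of \eqref{eq:B} and \eqref{eq:Bexp}]
Define
\[
Y^\pm(b)=Y(x_\pm(b,t)),\qquad \bar Y^\pm(b)=\frac1\ell\int_0^\ell(Y*\phi)\big(x_\pm(b,t)\mp\xi\big)\,\dd\xi .
\]
Since $v$ is Lipschitz and $\phi$ is even, $\UB*\phi=\UB+O(\epsilon^2)$. Also, the integral of $v$ from $x_\pm(b,t)\mp\xi$ out to $\pm\infty$, taken with positive sign, is $\int_0^ba\,\dd\sigma_\pm+b\xi+O(\ell^2)$. We now apply Theorem~\ref{thm:trial} and \eqref{eq:conv}. For the sign $-$ we also use \eqref{eq:dual} and the first part of \eqref{eq:L2fine}. The result is
\begin{equation}\label{eq:onesided}
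\pm\big(\bar Y^\pm-2\delta\epsilon\cH\big)\le C\epsilon L\cR .
\end{equation}
By Lemma~\ref{lem:R}, the right side has integral $O(\varsigma)$ in $b$, where $\varsigma=M\epsilon^{4/3}\log^3N$. Since $Y_x=-w$, the Cauchy--Schwarz inequality gives
\[
\int|Y^\pm-\bar Y^\pm|\,\dd b\lesssim\ell\,\|w\|_2\|v_x\|_2 .
\]
Therefore, by \eqref{eq:L2fine},
\begin{equation}\label{eq:final}
\|w\|_2^2=2\int(Y^+-Y^-)\,\dd b+O(\epsilon^{4/3})\le C\varsigma+C\ell\|w\|_2 .
\end{equation}
Hence $\|w\|_2^2\lesssim\varsigma$, which gives the first bound in \eqref{eq:B}.

For the second bound let $f=u_N-v*\phi$. It differs from $w$ by $O(\epsilon)$ in both $L^2$ and $L^\infty$. By Lemma~\ref{lem:u} and the Gagliardo--Nirenberg inequality,
\[
\|f\|_\infty\le C_p\|f\|_2^{\frac{2p}{2p+1}}\|f^{(p)}\|_\infty^{\frac1{2p+1}}\le C_p'\big(N^{1/2}\|f\|_2\big)^{\frac{2p}{2p+1}}.
\]
Since $p$ and $\eta$ are arbitrary, the second bound follows.

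The positive parts of $Y^+-2\delta\epsilon\cH$ and $2\delta\epsilon\cH-Y^-$ have integrals $O(\varsigma)$, by \eqref{eq:onesided} and the estimate after it. The sum of these two functions has integral at least $-C\varsigma$, by the equality in \eqref{eq:final}. So both are $O(\varsigma)=o(\epsilon)$ in $L^1(\dd b)$.

It remains to evaluate $\cH$. We have $\sum_{n\text{ good}}\int\chi_n\,\dd\omega=k(b)/2\pi+O(\cR)$. For good $n$,
\[
|\log(\alpha_n/N)|\lesssim1+|\log e_n|+|\log s_n|+\nu_n/N,\qquad \nu_nd_n\lesssim\int_{I_n^1}\nu .
\]
Hence
\[
\Big|\cH(b)-\frac{k(b)}{2\pi}\log N\Big|\lesssim\cR(b)\log N+\int_0^b\frac{1+|\log E|+|\log(b-E)|+\nu(E)/N}{\sqrt{b-E}}\,\dd E .
\]
The right side has bounded integral in $b$, because $\int\nu=N$. Since $\dd b=|v_x|\,\dd x$ on each flank, this proves \eqref{eq:Bexp}.
\end{proof}

\section{Optimality of the Rates}\label{sec:opt}

The lower bound for $\|U_N-\UB\|_\infty$ in Theorem~\ref{thm:A} is immediate from \eqref{eq:Bexp}. For the $L^2$ lower bounds we subtract Burgers' equation from \eqref{eq:ILW}. For any smooth $\varphi(x,t)$ with compact support in $x$, this gives
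\begin{equation}\label{eq:weak}
\frac{\dd}{\dd t}\int w\varphi=\int w(\varphi_t+2v\varphi_x)+\int w^2\varphi_x+\epsilon\int(w+v)\,\cT\varphi_{xx}.
\end{equation}
We will use the bounds $|\coth s-1/s|\le\min(1,|s|)$ and $|\coth s-1/s-s/3|\le C|s|^3$.

\subsection{A Profile That Steepens to a Jump}

\begin{proof}[Proof of \eqref{eq:Alow}]
Choose an admissible Schwartz function $u_0$ such that $g=u_0'-\min u_0'$ vanishes exactly on a compact interval $K$ of positive length, and $g=\ee^{-1/\dist(\cdot,K)}$ near $K$. Put
\[
r_N=\frac{\log N}N,\qquad t_1=t_c-r_N,\qquad \Delta=\sup_{0\le t<t_c}\|w\|_2 .
\]
The Jacobian of the characteristic map is $1+2tu_0'\asymp(t_c-t)+g$. Near $K$ we have $|g'|=g\log^2g$. Changing variables to $g$ there, we find
\[
\|v_{xx}\|_2^2=\int\frac{(g')^2}{(1+2tu_0')^5}\lesssim\frac{1+\log^2(t_c-t)}{(t_c-t)^3},\qquad\text{so}\qquad\epsilon\int_0^{t_1}\|v_{xx}\|_2\,\dd t\lesssim\sqrt{r_N}.
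\]
The standard relative energy identity reads $\frac12\frac{\dd}{\dd t}\|w\|_2^2=-\int w^2v_x-\epsilon\int w\,\cT v_{xx}$. Since $v_x$ is bounded above, it gives
\begin{equation}\label{eq:rel}
\int_0^{t_1}\!\!\int w^2|v_x|\,\dd x\,\dd t\lesssim\Delta^2+\Delta\sqrt{r_N}.
\end{equation}

Take a smooth nonzero $f\ge0$ supported in the interior of $u_0(K)$. Let $\varphi=f(v)$ on the right flank and $\varphi=0$ elsewhere. Then $\varphi_t+2v\varphi_x=0$ and $|\varphi_x|\lesssim|v_x|$. On the support of $\varphi$ we have $v_x=-1/(2(t_c-t))$. Thus
\[
\|\varphi\|_2\lesssim(t_c-t)^{1/2},\qquad\|\varphi_{xx}\|_2\lesssim(t_c-t)^{-3/2},\qquad \|v_x\|_2\lesssim(t_c-t)^{-1/2}.
\]
At $t=0$, \eqref{eq:Bexp} gives
\[
\int w\varphi=\int Y\varphi_x=\frac\delta\pi\,\epsilon\log N\int fk'\,\dd b+O(\epsilon)\asymp r_N .
\]
At $t=t_1$ we have $|\int w\varphi|\lesssim\Delta\sqrt{r_N}$. The last term of \eqref{eq:weak} is at most $C(\epsilon\Delta+\epsilon^2\|v_x\|_2)\|\varphi_{xx}\|_2$ in absolute value. Integrating \eqref{eq:weak} over $[0,t_1]$ and using \eqref{eq:rel}, we get
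\[
r_N\lesssim\Delta^2+\Delta\sqrt{r_N}+\epsilon^2/r_N .
\]
Since $\epsilon^2/r_N=o(r_N)$, it follows that $\Delta\gtrsim\sqrt{r_N}$.
\end{proof}

\subsection{A Profile with Ripples at Every Scale}

\begin{proof}[Proof of \eqref{eq:Blow}]
For $n\ge n_0$, let $f_n$ be translates of $a\mapsto\chi(n^2a)$ supported in disjoint subintervals of $(1,2)$. Put
\[
g(a)=\sum_{n\ge n_0}\frac{f_n(a)\sin(2^na)}{n2^n}.
\]
The $n$th term has $C^1$ norm $O(1/n)$. So $g\in C^1$, and $|g'|\le1/2$ if $n_0$ is large. Choose an admissible $u_0$ with bounded derivative and $\um>2$ such that $x_-(a)=a+g(a)$ for $1\le a\le2$. On the corresponding part of the left flank,
\[
\bar v:=\frac x{1+2t}=v+\frac{g(v)}{1+2t}.
\]

Given $N$, choose $n$ with $2^n\asymp N^{2/3}$. Put $\varphi=f_n(\bar v)\cos(2^n\bar v)$ and $\Delta=\sup_{\cI}\|w\|_2$. Then $\varphi_t+2v\varphi_x=2(v-\bar v)\varphi_x=O(1)$, and $\|\epsilon\cT\varphi_{xx}\|_2\lesssim\epsilon^22^{3n}\lesssim1$. Hence the terms on the right side of \eqref{eq:weak} that contain $w$ are $O(\Delta+2^n\Delta^2)$. The remaining term is
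\[
\epsilon\int v\,\cT\varphi_{xx}=\frac{\delta\epsilon^2}3\int(v-\bar v)\varphi_{xxx}+O\big(\epsilon^4\|v_x\|_2\|\partial_x^4\varphi\|_2\big),
\]
and the error here is $O(2^{-2n})$. The support of $\varphi$ has length $O(n^{-2})$, and on it
\[
v-\bar v=-\frac{f_n(\bar v)\sin(2^n\bar v)+O(1/n)}{(1+2t)\,n2^n},\qquad
\varphi_{xxx}=\frac{2^{3n}}{(1+2t)^3}\big(f_n(\bar v)\sin(2^n\bar v)+o(1)\big).
\]
Therefore $\epsilon\int v\,\cT\varphi_{xx}\le-cn^{-3}2^{-n}$ for all $t\in\cI$. Integrating \eqref{eq:weak} over $\cI$ gives $n^{-3}2^{-n}\lesssim\Delta+2^n\Delta^2$. Hence $\Delta\gtrsim n^{-3}2^{-n}$, which is \eqref{eq:Blow}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Conclusion}

The rates have two different sources. The logarithm in Theorem~\ref{thm:A} comes from the definition of the ensemble, which keeps only the exponential part of the WKB norming constants. The omitted factor has size $1/N$, and \eqref{eq:Bexp} gives the resulting displacement of the profile. The exponent $2/3$ comes from the equation itself. The proof of \eqref{eq:Blow} uses only that $u_N$ solves \eqref{eq:ILW} with $\epsilon\asymp1/N$, so no other choice of scattering data can improve this exponent on the admissible class.

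Several questions remain open. The bounds \eqref{eq:B} and \eqref{eq:Blow} match in the exponent but leave a factor $N^{o(1)}$ undetermined. We do not claim that the exponent $1/6$ in the uniform estimate is optimal. The additional hypotheses of Theorem~\ref{thm:C} may be unnecessary. Finally, our results concern the ensemble \eqref{eq:SSE}. They neither use nor prove the conjectured asymptotics \cite[Conjecture 1.1]{M} for the exact scattering data of $u_0$.

\begin{thebibliography}{99}
\bibitem{BKMM} J.~Baik, T.~Kriecherbauer, K.~T.-R.~McLaughlin and P.~D.~Miller, \emph{Discrete Orthogonal Polynomials: Asymptotics and Applications}, Ann. of Math. Stud. 164, Princeton University Press, 2007.
\bibitem{BJM} R.~J.~Buckingham, R.~M.~Jenkins and P.~D.~Miller, Suleimanov--Talanov self-focusing and the hierarchy of the focusing nonlinear Schr\"odinger equation, arXiv:2507.01393.
\bibitem{CG} T.~Claeys and T.~Grava, Universality of the break-up profile for the KdV equation in the small dispersion limit using the Riemann--Hilbert approach, \emph{Comm. Math. Phys.} 286 (2009), 979--1009.
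\bibitem{DVZ} P.~Deift, S.~Venakides and X.~Zhou, An extension of the steepest descent method for Riemann--Hilbert problems: the small dispersion limit of the Korteweg--de Vries (KdV) equation, \emph{Proc. Natl. Acad. Sci. USA} 95 (1998), 450--454.
\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip and M.~Vi\c{s}an, A priori bounds and equicontinuity of orbits for the intermediate long wave equation, arXiv:2506.23868.
\bibitem{Joseph} R.~I.~Joseph, Solitary waves in a finite depth fluid, \emph{J. Phys. A} 10 (1977), L225--L227.
\bibitem{KMM} S.~Kamvissis, K.~T.-R.~McLaughlin and P.~D.~Miller, \emph{Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}, Ann. of Math. Stud. 154, Princeton University Press, 2003.
\bibitem{KVW} R.~Killip, M.~Vi\c{s}an and Y.~Wu, A Jost--Pais theorem for the intermediate long wave equation, arXiv:2610.24966.
\bibitem{KAS} Y.~Kodama, M.~J.~Ablowitz and J.~Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, \emph{J. Math. Phys.} 23 (1982), 564--576.
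\bibitem{KKD} T.~Kubota, D.~R.~S.~Ko and L.~D.~Dobbs, Weakly-nonlinear, long internal gravity waves in stratified fluids of finite depth, \emph{J. Hydronautics} 12 (1978), 157--165.
\bibitem{LL} P.~D.~Lax and C.~D.~Levermore, The small dispersion limit of the Korteweg--de Vries equation I, II, III, \emph{Comm. Pure Appl. Math.} 36 (1983), 253--290, 571--593, 809--829.
\bibitem{Matsuno} Y.~Matsuno, \emph{Bilinear Transformation Method}, Academic Press, 1984.
\bibitem{MM} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\dbar$ steepest descent method for orthogonal polynomials on the real line with varying weights, \emph{Int. Math. Res. Not.} (2008), arXiv:0805.1980.
\bibitem{Miller} P.~D.~Miller, Asymptotics of semiclassical soliton ensembles: rigorous justification of the WKB approximation, \emph{Int. Math. Res. Not.} (2002), arXiv:nlin/0108052.
\bibitem{M} M.~D.~Mitchell, The small-dispersion limit of the intermediate long wave equation via semiclassical soliton ensembles, arXiv:2602.03063.
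\bibitem{PW} P.~Perry and Y.~Wu, The direct scattering transform for the intermediate long wave equation, arXiv:2609.32598.
\bibitem{Totik} V.~Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Math. 1569, Springer, 1994.
\end{thebibliography}

\end{document}
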